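\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\Gout}{G_{\mathrm{out}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The number of branch points of an optimal realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a metric space with $n$ points we consider its optimal realizations, the edge-weighted graphs of least total length that contain it isometrically. It has been known since 1984 that they have $O(n^4)$ branch points. We prove that this order is attained, and that there are $n$-point spaces all of whose optimal realizations have $\Omega(n^3)$ branch points. Both results follow from a compression theorem, which allows $O(M)$ points to control $M^2$ geodesics as if each had its own endpoints.
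\end{abstract}

\section{Introduction}

The \emph{realization problem} of Hakimi and Yau \cite{HY} asks for an edge-weighted graph of least total length whose path distance extends a given finite metric. Auxiliary vertices are allowed; in phylogenetics and network tomography they stand for unobserved ancestors and routers \cite{Dress,CGGS}. Such \emph{optimal realizations} always exist, as was shown in 1984 by Imrich, Sim\~oes-Pereira and Zamfirescu \cite{ISZ} and by Dress \cite{Dress}. They need not be unique, and they are NP-hard to find \cite{Althofer,Winkler}; see \cite{HKLMW,HMS} for their relation to tight spans.

Existence rests on a bound for the number of auxiliary vertices. An optimal realization of an $n$-point space is a union of $\binom n2$ geodesics, any two of which may be assumed to merge and part only once. Hence it has $O(n^4)$ \emph{branch points}, that is, vertices of degree at least three. Whether this is the true order is the basic extremal question about the size of optimal realizations. To our knowledge the exponent has not been lowered since 1984, and no example with more than quadratically many vertices or edges has been given. There are reasons to expect a quadratic answer: the metric has only $\binom n2$ parameters, and geodesics that leave a common point and later come close to each other can usually be merged at a saving.

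This paper shows that the exponent $4$ is correct. Let $B^+(n)$ be the largest number of branch points in an optimal realization of an $n$-point space. Let $B^-(n)$ be the least number $b$ such that every $n$-point space has some optimal realization with at most $b$ branch points. We prove that
\begin{enumerate}[label=$\bullet$]
\item $B^+(n)=\Theta(n^4)$ (Section \ref{Grid});
\item $B^-(n)=\Omega(n^3)$ (Section \ref{Laves}).
\end{enumerate}
So a quadratic bound fails even for the most economical choice of an optimal realization. We do not determine the order of $B^-(n)$.

The main task is to force $M$ geodesics that start from a bounded number of points to stay apart. We increase the number of strands by a small factor on each of a sequence of decreasing scales, and prevent the strands from merging by tiny differences in their distances from the starting points. Sections \ref{Labels} and \ref{Towers} contain the combinatorics of these differences, and Sections \ref{Patterns} and \ref{Compression} turn it into a compression theorem. We then apply this theorem to the square grid and to the Laves graph.

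The description of a point by its vector of distances is the one that underlies the tight span \cite{Dress}, and the relation between such vectors that we use comes from tropical convexity \cite{DS}. The Laves graph is classical \cite{Coxeter,Sunada}. None of these papers is needed for reading the proofs.

\section{Networks and their labels}\label{Labels}

A \emph{network} $G$ is a finite graph with positive edge lengths, regarded as the union of its vertices and edges. We write $d$ for its path distance, which is infinite between components, $|G|$ for its total length, and $\eta G$ for the network with all lengths multiplied by $\eta$. A \emph{geodesic} is a shortest path. If $g:G\to\R$ is piecewise linear and $1$-Lipschitz, then
\begin{equation}\label{coarea}
|G|\geq\int\operatorname{card}g^{-1}(\tau)\,d\tau .
\end{equation}

A \emph{system} consists of a finite set of \emph{terminals} and finitely many conditions of the form $d(a,a')=t$ or $d(a,a')\geq t$. A \emph{solution} is a network, with a map from the terminals to it, that satisfies the conditions. The realizations of a finite metric space are the solutions of the system that prescribes all its distances.

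We include the proof of the following known facts \cite{ISZ,Dress}; the same count is used for distance preservers in \cite{CE}.

\begin{lem}\label{upper}
An optimal realization of an $n$-point metric space has at most $n+n^4/4$ branch points. Every system that has a solution has a shortest solution.
\end{lem}

\begin{proof}
In a solution with $n$ terminals, choose a geodesic for each pair of terminals at finite distance, breaking ties by a generic small perturbation of the edge lengths. Two chosen geodesics then intersect in a connected set, if at all. Their union, together with the terminals, is again a solution. Each of its branch points is a terminal or an end of one of these intersections, which gives the bound.

The degrees in such a union are at most $n^2$, and all its leaves are terminals. So, after suppressing non-terminal vertices of degree two, only finitely many graphs with marked terminals occur. For each of them, the non-negative length vectors of bounded sum that satisfy the conditions form a compact set. A minimizer gives a shortest solution when its edges of length zero are contracted.
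\end{proof}

Let $I$ be a finite set. For $u,w\in\R^I$ and $k\in I$ we write
$$u\to_k w\iff w(k)-u(k)=\max_{j\in I}\,\bigl(w(j)-u(j)\bigr).$$
This relation is transitive, and it is unaffected by adding constants to $u$ or $w$. Given $\eta>0$ and points $(a_k)_{k\in I}$ in one component of a network, the \emph{label} of a point $p$ of that component is the vector $(d(a_k,p)/\eta)_{k\in I}$, taken up to an additive constant.

\begin{lem}\label{along}
Let $p,p'$ have labels $u,u'$. If $p$ lies on a geodesic from $a_k$ to $p'$, then $u\to_k u'$. If this is so for every $k$, then the two labels coincide.
\end{lem}

\begin{proof}
One has $d(a_j,p')-d(a_j,p)\leq d(p,p')$ for all $j$, with equality for $j=k$.
\end{proof}

For $I=\{0,\dots,K+1\}$ put $\partial_jw=w(j+1)-w(j)$. A \emph{chain} over $I$ is a sequence $w_1,\dots,w_m$ in $\R^I$ such that $\partial_jw_x$ is strictly increasing in $x$, for every $j\leq K$.

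\begin{lem}\label{chain}
Let $w_1,\dots,w_m$ be a chain, and let $u\in\R^I$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $k<k'$, $u\to_k w_x$ and $u\to_{k'}w_{x'}$, then $x\leq x'$.
\item If $k<k'$, $w_x\to_k u$ and $w_{x'}\to_{k'}u$, then $x\geq x'$.
\item If $1\leq k\leq K$ and $w_x\to_k w_{x'}$, then $x=x'$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) one has $w_x(k')-w_x(k)\leq u(k')-u(k)\leq w_{x'}(k')-w_{x'}(k)$, and in (2) the reverse inequalities. For (3), note that $w_{x'}-w_x$ is strictly monotone on $I$ if $x\neq x'$.
\end{proof}

\section{Towers of labels}\label{Towers}

\begin{defn}
A \emph{tower} over $I$ consists of non-empty finite sets $W_1,\dots,W_L\subseteq\R^I$, its \emph{levels}, and non-empty sets $I_1,\dots,I_L\subseteq I$, subject to the following conditions.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} For $\ell\geq2$, $w\in W_\ell$ and $k\in I$, there is $v\in W_{\ell-1}$ with $v\to_k w$.
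\item\label{T2} If $w,w'\in W_\ell$, $k\in I_\ell$ and $w\to_k w'$, then $w=w'$.
\item\label{T3} For every $u\in\R^I$, at most $|I_\ell|/4$ pairs $(k,w)\in I_\ell\times W_\ell$ are ambiguous for $u$.
\end{enumerate}
Here $(k,w)$ is \emph{ambiguous} for $u$ if $u\to_k w$, if $u\to_k w'$ for some other $w'\in W_\ell$, and if, in case $\ell\geq2$, one has $v\to_k u$ for some $v\in W_{\ell-1}$.
\end{defn}

Condition \ref{T1} says that each level lies in the tropical convex hull of the preceding one. The point of the next proposition is that $I$ does not depend on $M$.

\begin{prop}\label{tower}
Let $K\geq8$ and $J=16(K+1)(K+2)$. For every chain $w_1,\dots,w_M$ over $\{0,\dots,K+1\}$ there is a tower over $I=\{0,\dots,J+1\}$ whose last level consists of one extension of each $w_x$, and which satisfies $\sum_\ell|W_\ell|\leq2(K+1)M$.
\end{prop}

\begin{proof}
{\bf Step 1.} Given a chain $w_1,\dots,w_m$ over $\{0,\dots,K+1\}$ with $m\geq J/8$, we construct a shorter chain that can precede it in a tower, with $I_\ell=\{1,\dots,K\}$.

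The map $\varphi(x)=x-\lfloor x/(K+1)\rfloor$ is non-decreasing. Its fibres have at most two elements, and those with two elements lie over multiples of $K$. Choose a chain $(v_y)$, indexed by $-K\leq y\leq\varphi(m)$, such that
$$\partial_jv_y>\partial_jw_x\ \text{ if }\ \varphi(x)\leq y+j,\qquad\partial_jv_y<\partial_jw_x\ \text{ otherwise.}$$
This is possible because the $x$ with $\varphi(x)\leq y+j$ form an initial segment that grows with $y$. The function $w_x-v_y$ increases strictly up to the coordinate $\varphi(x)-y$ and decreases strictly after it. Hence $v_{\varphi(x)-k}\to_k w_x$ for all $k$, which is \ref{T1}, and
\begin{equation}\label{parent}
v_y\to_k w_x\iff\varphi(x)=y+k\qquad(1\leq k\leq K).
\end{equation}
Condition \ref{T2} is Lemma \ref{chain}(3).

Suppose that a pair with coordinate $k$ is ambiguous for $u$, and let $v_y\to_k u$. By transitivity and \eqref{parent}, the $x$ with $u\to_k w_x$ form a two-element fibre of $\varphi$ over $y+k$. Suppose that the same happens at $k'>k$, with $v_{y'}\to_{k'}u$. By Lemma \ref{chain}(1) the second fibre comes strictly after the first, so that $y'+k'\geq y+k+K$. By Lemma \ref{chain}(2) one has $y'\leq y$, and hence $k'-k\geq K$, which is impossible. So at most $2\leq K/4$ pairs are ambiguous for $u$.

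The new chain has
$$\varphi(m)+K+1\leq m-\frac m{K+1}+K+2\leq m\Bigl(1-\frac1{2(K+1)}\Bigr)$$
members. We start from the given chain and repeat the construction until a chain $W_1$ with fewer than $J/8$ members is reached. The sum of the sizes is at most $2(K+1)M$.

{\bf Step 2.} We add coordinates to deal with the first level. Extend $W_1$ to a chain over $I$ by giving its $x$-th member the increment $x$ at every $j>K$, and put $I_1=\{1,\dots,J\}$. Then \ref{T2} holds. If $n_k$ is the number of $w\in W_1$ with $u\to_k w$, Lemma \ref{chain}(1) gives $\sum_k\max(n_k-1,0)\leq|W_1|$. So at most $2|W_1|\leq J/4$ pairs are ambiguous for $u$.

For $\ell=2,\dots,L$ in turn, extend each $w\in W_\ell$ by
$$w(j)=\min_{v\in W_{\ell-1}}\Bigl(v(j)+\max_{k\leq K+1}\bigl(w(k)-v(k)\bigr)\Bigr)\qquad(j>K+1).$$
This does not change the maximum of $w-v$ for any $v\in W_{\ell-1}$, so \ref{T1} holds at all coordinates. Conditions \ref{T2} and \ref{T3} persist, since for $k\leq K$ the relation $\to_k$ passes to restrictions.
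\end{proof}

\section{Patterns and their distance conditions}\label{Patterns}

We give $\R^D$ the $\ell_1$-norm. Thus $\|v\|=\max_{f\in\Phi}f(v)$, where $\Phi$ consists of the $2^D$ linear functionals with coefficients $\pm1$.

\begin{defn}
A \emph{pattern} of size $M$ with $q$ classes is a connected network $H\subseteq\R^D$, made of axis-parallel segments, which is the union of a family of paths called \emph{lines}. The lines of class $i\in\{1,\dots,q\}$ are indexed by a non-empty subset of $\{1,\dots,M\}^2$. For each class there are affine maps $P_i,Q_i:\R^2\to\R^D$ and a linear functional $F_i$ of norm at most $1$, such that the line $\lam=(r,c)$ runs from $P_\lam=P_i(r,c)$ to $Q_\lam=Q_i(r,c)$, and
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} its length is $|\lam|=F_i(Q_\lam-P_\lam)>0$;
\item\label{P2} $d_H(P_\lam,Q_\mu)>F_i(Q_\mu-P_\lam)$ for distinct lines $\lam,\mu$ of class $i$.
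\end{enumerate}
\end{defn}

Here $d_H$ is the path distance of $H$. Note that $|\lam|=\|Q_\lam-P_\lam\|$.

\begin{defn}
A \emph{weave} for a pattern $H$ is a network $N$ covered by injective unit-speed paths $\gamma_\lam:[0,|\lam|]\to N$, one for each line, such that
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} paths of the same class are disjoint;
\item\label{W2} if $\lam,\mu$ are of different classes and $\gamma_\lam(s)=\gamma_\mu(t)$, then
\begin{align*}
s+t&\geq\|P_\lam-P_\mu\|, & s+(|\mu|-t)&\geq\|P_\lam-Q_\mu\|,\\
(|\lam|-s)+t&\geq\|Q_\lam-P_\mu\|, & (|\lam|-s)+(|\mu|-t)&\geq\|Q_\lam-Q_\mu\|.
\end{align*}
\end{enumerate}
The pattern is \emph{taut} if every weave has length at least $|H|$.
\end{defn}

A pattern may have $qM^2$ lines. We now attach to it a system with only $O(M)$ terminals.

Each class $i$ has two \emph{opposite sides}. The \emph{sources} of the first side are the numbers $r$ that occur as the first index of a line of class $i$, and those of the second side are the numbers $c$ that occur as a second index. Sources on different sides are regarded as distinct, and $\#S$ denotes the number of the source $S$. Put
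$$\begin{array}{lll}
\pi_S(x)=P_i(\#S,x),&F_S=F_i&\text{on the first side},\\[2pt]
\pi_S(x)=Q_i(x,\#S),&F_S=-F_i&\text{on the second side}.
\end{array}$$
The vector $v_S=\pi_S(1)-\pi_S(0)$ depends only on the side of $S$. Every line \emph{joins} two sources $S,S'$ and has two \emph{legs}, $(S,\#S')$ and $(S',\#S)$. For a leg $e=(S,x)$, the point $\pi_e=\pi_S(x)$ is the corresponding end of the line.

Choose $\ep>0$ such that all inequalities \ref{P2} hold with a margin of more than $2\ep M$. With $K=2q(2^D+3)$, choose \emph{slopes} $\kappa_0<\dots<\kappa_{K+1}$ that include, for all $S$, the numbers
$$f(v_S)\quad(f\in\Phi),\qquad F_S(v_S),\qquad F_S(v_S)\pm\ep .$$
Apply Proposition \ref{tower} to the chain $w_x(k)=\kappa_kx$, where $1\leq x\leq M$. We write $W_L=\{w_1,\dots,w_M\}$ and $m_\ell=|W_\ell|$.

Each source $S$ receives terminals $a_{S,k}$ for $k\in I$. Each side receives, for every $\ell$ and every $w\in W_\ell$, two terminals $y_w,z_w$, called \emph{sinks of level} $\ell$. The sinks are shared by all sources of the side, so there are at most $CM$ terminals, with $C$ depending only on $D$ and $q$.

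Put $b(a_{S,k},x)=w_x(k)+F_S(\pi_S(0))$. Let $a_S$ and $a_S^\pm$ be the terminals of $S$ with slopes $F_S(v_S)$ and $F_S(v_S)\pm\ep$, so that
$$b(a_S,x)=F_S(\pi_S(x)),\qquad b(a_S^\pm,x)=F_S(\pi_S(x))\pm\ep x.$$
For terminals $a,a'$ of distinct sources $S,S'$, define
$$\Delta(a,a')=\min\bigl(b(a,x)+d_H(\pi_S(x),\pi_{S'}(x'))+b(a',x')\bigr),$$
the minimum being taken over all legs $(S,x)$ and $(S',x')$.

\begin{lem}\label{Delta}
If $S,S'$ lie on opposite sides, then $\Delta(a_S,a_{S'})\geq0$, with equality if they are joined by a line, and $\Delta(a_S^\pm,a_{S'})\geq\pm\ep\,\#S'$.
\end{lem}

\begin{proof}
For $a_S,a_{S'}$ the expression to be minimized is $0$ if the two legs belong to one line, in which case $x=\#S'$. Otherwise it exceeds $2\ep M$. Passing to $a_S^\pm$ adds $\pm\ep x$.
\end{proof}

Let $R$ be the number of sources, and put
$$Z=3R\sum_\ell m_\ell,\qquad\theta_1=1,\qquad\theta_{\ell+1}=\frac{\theta_\ell}{20Z}.$$
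For sinks of level $\ell$ let $\delta(y_w)=\frac35\theta_\ell$ and $\delta(z_w)=\theta_{\ell+1}$. Our system depends on constants $A,A'$ and on $\eta>0$, and it has the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $d(a_{S,k},\si)=1+\eta(w(k)+A)$, if $\si$ is $y_w$ or $z_w$ and lies on the side of $S$.
\item\label{C2} $d(a,a')\geq2+\eta\Delta(a,a')$ for terminals of distinct sources, and $d(a_S,a_{S'})=2$ if $S,S'$ are joined by a line.
\item\label{C3} $d(\si,\si')\geq2\delta(\si)-A'\eta$ for distinct sinks $\si,\si'$, and $d(\si,\si')\geq2\theta_\ell-A'\eta$ if both are $y$-sinks of level $\ell$.
\item\label{C4} $d(\si,a_S)\geq1+\delta(\si)$ if the sink $\si$ is not on the side of $S$, and $d(\si,a_S)\geq1+2\delta(\si)-A'\eta$ if it is on the opposite side.
\end{enumerate}
We choose $A$ large, then $A'$ large, and then $\eta$ small. The constants in $O(\eta)$ may depend on everything chosen before $\eta$, but never on a solution.

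The \emph{upper} and \emph{lower windows} of level $\ell$ are the intervals $(\frac35\theta_\ell,\theta_\ell)$ and $(\theta_{\ell+1},\frac35\theta_\ell)$. Put
$$\beta(\tau)=2(m_1+\dots+m_{\ell-1})+\begin{cases}m_\ell&\text{in the upper window of level }\ell,\\2m_\ell&\text{in the lower window of level }\ell.\end{cases}$$

\begin{prop}\label{model}
The system has a solution $G_0$ such that, for every $\ell\leq L$,
$$|G_0|\leq R\int_{\theta_{\ell+1}}^1\beta(\tau)\,d\tau+\frac{\theta_\ell}{20}+O(\eta).$$
\end{prop}

\begin{proof}
Start with the terminals and a copy of $\eta H$. For each source $S$, each $\ell$ and each $w\in W_\ell$, take a \emph{wire} of length $\theta_\ell-\theta_{\ell+1}-\eta A$, with a top and a bottom end. Connect the wires of $S$ as follows.
\begin{enumerate}[label=$\bullet$]
\item Join every $a_{S,k}$ to the top of every wire $w\in W_1$ by a \emph{short edge} of length $\eta(A+w(k))$.
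\item Join the bottom of every wire $v\in W_{\ell-1}$ to the top of every wire $w\in W_\ell$ by a short edge of length $\eta(A+\max(w-v))$.
\item Join each sink $\si\in\{y_w,z_w\}$ of level $\ell$ on the side of $S$, by an edge of length $\delta(\si)+\eta A$, to the point of the wire $w$ at distance $\delta(\si)-\theta_{\ell+1}$ from its bottom.
\item For each leg $e=(S,x)$, join the bottom of the wire $w_x\in W_L$ to $\pi_e$ by an edge of length $\theta_{L+1}+\eta F_S(\pi_S(0))$.
\end{enumerate}
By \ref{T1} and induction, the shortest way down from $a_{S,k}$ to the bottom of the wire $w\in W_\ell$, using one short edge per level, has length $1-\theta_{\ell+1}+\eta w(k)$. For large $A$, the use of further short edges makes it longer. Going on to a sink gives the value in \ref{C1}, and going on to $\pi_S(x)$ gives $1+\eta b(a_{S,k},x)$.

For $\eta=0$ the short edges and $\eta H$ collapse. The resulting network has a height function with slope $\pm1$ on every edge. The sources have height $1$, the sinks and the collapsed copy of $H$ have height $0$, and the edges at $\si$ rise to height $\delta(\si)$. As there are only finitely many simple paths, for small $\eta$ every geodesic between terminals becomes a geodesic of this limit network. So a geodesic from a source to a sink of its side only descends, which proves \ref{C1}. A geodesic between distinct sources descends, turns at a sink or in $\eta H$, and ascends. For large $A$ the turn at a sink is the longer one, which proves \ref{C2}.

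For large $A'$ it suffices to check \ref{C3} and \ref{C4} in the limit network. A path that leaves $\si$ needs length $2\delta(\si)$ to return to height $0$, and it can change sides only through $H$. This gives all the inequalities except the one for two $y$-sinks of level $\ell$. A simple path between those reaches the top or the bottom of the first wire that it meets. Accordingly its length is at least $2\theta_\ell$, or at least $\frac{12}5\theta_\ell-2\theta_{\ell+1}\geq2\theta_\ell$.

Finally, the limit network has $R\beta(\tau)$ points at each height $\tau$ in a window, and at most $Z$ points at almost every height. Since $Z\theta_{\ell+1}=\theta_\ell/20$, the estimate follows.
\end{proof}

\section{Shortest solutions and the compression theorem}\label{Compression}

Let $G$ be a shortest solution of the system, and choose a geodesic for each equality in \ref{C1} and \ref{C2}. The \emph{routes} of a source $S$ are the chosen geodesics from its terminals to sinks, together with the halves starting at $a_S$ of the chosen geodesics of length $2$. Labels on the routes of $S$ are taken with respect to $(a_{S,k})_{k\in I}$. By \ref{C1}, the sinks $y_w$ and $z_w$ have label $w$.

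Define the \emph{height} of a point by $g(p)=1-\min_{S,k}d(a_{S,k},p)$. By \ref{C1}, \ref{C2} and the triangle inequality, the point at distance $s$ from the start of a route has height $1-s+O(\eta)$. Conditions \ref{C2}--\ref{C4} therefore have the following consequences for a point $p$ that lies on two routes.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If the routes belong to distinct sources, then $g(p)=O(\eta)$.
\item\label{R2} If they belong to the same source, and exactly one of them is a route to the sink $\si$, then $g(p)\geq\delta(\si)-O(\eta)$.
\item\label{R3} If they lead to distinct $y$-sinks of level $\ell$, then $g(p)\geq\theta_\ell-O(\eta)$.
\end{enumerate}
We shorten every window by $O(\eta)$ at both ends, so that these error terms can be ignored at heights inside a window.

\begin{prop}\label{rigid}
For each source $S$ and each level $\ell$ there is a height $\tau_0$ in the upper window of level $\ell$ with the following property. The routes of $S$, other than those to sinks of levels less than $\ell$, contain exactly $m_\ell$ points $p_w$ $(w\in W_\ell)$ of height $\tau_0$. The point $p_w$ has label $w$, and it is the only point of height $\tau_0$ on the routes from $S$ to $y_w$.
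\end{prop}

\begin{proof}
We use induction on $\ell$, for all sources at once. Fix $S$, and call the routes in the statement \emph{live}. At every height in the two windows of level $\ell$, each sink of a smaller level accounts, by \ref{R2}, for a point that lies on no route of $S$ with a different destination. This gives $2(m_1+\dots+m_{\ell-1})$ points outside the live routes.

{\bf Step 1.} In the upper window the live routes have at least $m_\ell$ points at each height, by \ref{R3}. Let $m_\ell+X_S$ be the least number that occurs, say at the height $\tau_0$. Call one of these points \emph{standard} if, for some $w\in W_\ell$, it is the only point of height $\tau_0$ on the routes from $S$ to $y_w$. It then has label $w$, by Lemma \ref{along}. At least $m_\ell-X_S$ of the points are standard, so at most $2X_S$ are not.

{\bf Step 2.} We show that, at each height $\tau$ in the lower window, the routes to the $z$-sinks of level $\ell$ have at least $m_\ell-X_S/2$ points.

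For $(k,w)\in I_\ell\times W_\ell$, let $p$ and $p'$ be the first points of heights $\tau_0$ and $\tau$ on the route from $a_{S,k}$ to $z_w$, and let $u,u'$ be their labels. By Lemma \ref{along},
$$u\to_k u'\to_k w.$$
If $\ell\geq2$, the induction hypothesis also gives $v\to_k u$ for some $v\in W_{\ell-1}$. Call $(k,w)$ \emph{bad} if $u\to_k w'$ for some other $w'\in W_\ell$. In this case $(k,w)$ is ambiguous for $u$, and $p$ is not standard, by \ref{T2}. By \ref{T3} there are at most $2X_S|I_\ell|/4$ bad pairs.

If distinct pairs $(k,w)$ and $(k,w')$ have the same point $p'$, then both are bad, by transitivity. So each point $p'$ belongs to at most $|I_\ell|$ pairs that are not bad. There are at least $(m_\ell-X_S/2)|I_\ell|$ such pairs, and the claim follows.

{\bf Step 3.} In the lower window the $y$-sinks of level $\ell$ account for $m_\ell$ further points, by \ref{R2}. So the routes of $S$ have at least $\beta(\tau)+X_S$ points of height $\tau$ in the upper window, and at least $\beta(\tau)-X_S/2$ in the lower window. At the earlier levels the same counts hold with $X_S=0$. By \ref{R1}, distinct sources give distinct points. If some $X_S$ is positive, then \eqref{coarea} yields
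$$|G|\geq R\int_{\theta_{\ell+1}}^1\beta(\tau)\,d\tau+\Bigl(\frac25-\frac12\cdot\frac35\Bigr)\theta_\ell-O(\eta).$$
Since $\frac1{10}>\frac1{20}$, this contradicts Proposition \ref{model}. Hence all $X_S$ vanish, and all the points in Step 1 are standard.
\end{proof}

The estimates so far have errors of order $\eta$, which is the scale on which the pattern sits. But the labels in Proposition \ref{rigid} are exact, and this allows an exact comparison of lengths.

\begin{thm}\label{compress}
For all $D$ and $q$ there is a constant $C$ with the following property. For every taut pattern $H\subseteq\R^D$ of size $M$ with $q$ classes, and every $n\geq CM$, there are an $n$-point metric space and a number $\eta>0$ such that
\begin{enumerate}[label={\rm(\arabic*)}]
\item some optimal realization has $\eta H$ as a subnetwork;
\item every optimal realization has a subnetwork $\eta N$, where $N$ is a weave with $|N|=|H|$.
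\end{enumerate}
\end{thm}

\begin{proof}
We continue to work with an arbitrary shortest solution $G$.

{\bf Step 1.} We locate the points at which the geodesics of length $2$ leave the routes to the sinks.

Fix $S$, apply Proposition \ref{rigid} at level $L$, and write $p_x$ for $p_{w_x}$. For $k\in I_L$ the route from $a_{S,k}$ to $z_{w_x}$ passes through $p_x$, by Lemma \ref{along} and \ref{T2}. Since $p_x$ and $z_{w_x}$ have the same label, $p_x$ lies on a geodesic to $z_{w_x}$ from every terminal of $S$. We choose the routes to $z_{w_x}$ anew, so that they follow the routes to $y_{w_x}$ as far as $p_x$. Now every point of height at most $\tau_0$ on a route from $S$ to $y_{w_x}$ or $z_{w_x}$ lies at or beyond $p_x$. It has label $w_x$, by Lemma \ref{along}.

Let $\Gout$ be the union of the routes to sinks, over all sources. By \ref{R1} and \ref{C3}, its parts belonging to different sides are disjoint.

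Let a line join $S$ to $S'$, let $c=\#S'$, and let $\Gamma$ be the chosen geodesic from $a_S$ to $a_{S'}$. If a point of $\Gamma$ has label $w_x$ with respect to $S$, then \ref{C2} and Lemma \ref{Delta} give
$$2\pm\eta\ep c\leq d(a_S^\pm,a_{S'})\leq2\pm\eta\ep x$$
for both signs, so that $x=c$. Therefore the first half of $\Gamma$ meets the height $\tau_0$ only in $p_c$, and it stays below that height afterwards.

This half does not meet a route from another source to a sink $\si$. For otherwise, by \ref{R1}, $\si$ would be at distance at most $1+O(\eta)$ from both $a_S$ and $a_{S'}$, contrary to \ref{C4}. For the leg $e=(S,c)$, let $p_e$ be the last point of the half that lies in $\Gout$. By \ref{R2} it lies on a route from $S$ to a sink of level $L$, and $g(p_e)\geq\theta_{L+1}-O(\eta)$. By the above it has label $w_c$, and it is joined to $a_S$ through $p_c$ by a geodesic inside $\Gout$. Hence there is a number $\rho_e\geq\theta_{L+1}-O(\eta)$ with
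\begin{equation}\label{exact}
d(a,p_e)+\rho_e=1+\eta\,b(a,c)\qquad\text{for every terminal $a$ of $S$.}
\end{equation}

{\bf Step 2.} We extract a weave. For a line $\lam$, let $e,e'$ be its legs at $P_\lam,Q_\lam$. The \emph{middle part} of its geodesic, from $p_e$ to $p_{e'}$, meets $\Gout$ only in its ends. By \eqref{exact} and \ref{P1} it has length $\rho_e+\eta|\lam|+\rho_{e'}$. Let $\gamma_\lam(s)$ be its point at distance $\rho_e+\eta s$ from $p_e$, where for the moment $s$ may lie outside $[0,|\lam|]$.

Suppose that the middle parts of two lines of one class have a common point $p$. We may name their sources $S_1,S_1'$ and $S_2,S_2'$ so that $S_1,S_2$ lie on the same side and $\#S_1'\neq\#S_2'$. By \eqref{exact}, $d(a_{S_1}^\pm,p)\leq d(a_{S_1},p)\pm\eta\ep\,\#S_1'$. So \ref{C2} and Lemma \ref{Delta} give
$$d(a_{S_1},p)+d(p,a_{S_2'})\geq2+\eta\ep\,|\#S_2'-\#S_1'|,\qquad d(a_{S_2},p)+d(p,a_{S_1'})\geq2.$$
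But these four distances add up to $4$. This contradiction proves \ref{W1}.

Next let $e=(S,x)$ and $\bar e=(\bar S,\bar x)$ be legs of lines of different classes. Suppose that a common point of the two middle parts lies at distance $\rho_e+\eta s$ from $p_e$ and $\rho_{\bar e}+\eta t$ from $p_{\bar e}$. For $f\in\Phi$, take the terminals $a$ of $S$ and $\bar a$ of $\bar S$ with slopes $f(v_S)$ and $-f(v_{\bar S})$. Then
$$b(a,\cdot)=f\circ\pi_S+\alpha,\qquad b(\bar a,\cdot)=-f\circ\pi_{\bar S}+\bar\alpha$$
with constants $\alpha,\bar\alpha$. As $d_H$ dominates the norm, $\Delta(a,\bar a)\geq\alpha+\bar\alpha$. On the other hand, \ref{C2} and \eqref{exact} give
$$\Delta(a,\bar a)\leq b(a,x)+s+b(\bar a,\bar x)+t=\alpha+\bar\alpha+s+t-f(\pi_{\bar e}-\pi_e).$$
Thus $s+t\geq\|\pi_e-\pi_{\bar e}\|$. The four choices of legs give the inequalities \ref{W2}.

Adding the first two of them gives $2s+|\mu|\geq\|P_\mu-Q_\mu\|=|\mu|$, so $s\geq0$, and similarly $s\leq|\lam|$. Hence the pieces of lengths $\rho_e$ at the ends of the middle parts are not shared. The remaining pieces form a network $\eta N$, where $N$ is a weave, and
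\begin{equation}\label{length}
|G|\geq|\Gout|+\sum_e\rho_e+\eta|N|.
\end{equation}

{\bf Step 3.} Form $G'$ from the disjoint union of $\Gout$ and $\eta H$ by joining $p_e$ to $\pi_e$ with an edge of length $\rho_e$, for every leg $e$. We show that $G'$ is a solution.

By Step 1, $G'$ contains paths of the lengths required by the equalities in \ref{C1} and \ref{C2}. It remains to see that no simple path between terminals $\zeta,\zeta'$ is shorter than the system allows. If the path avoids $\eta H$, it lies in $\Gout\subseteq G$. Otherwise it first reaches $\eta H$ by a leg $e$ on the side of $\zeta$, and last leaves it by a leg $e'$ on the side of $\zeta'$. An excursion in between is longer than the diameter of $\eta H$. So its length is at least
$$E(\zeta,e)+\eta\,d_H(\pi_e,\pi_{e'})+E(\zeta',e'),\qquad\text{where }E(\zeta,e)=d(\zeta,p_e)+\rho_e$$
and $d$ is still the distance in $G$. For a leg $e=(S,x)$ of a line joining $S$ to $S'$, one has
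\begin{align*}
E(a,e)&=1+\eta\,b(a,x)&&\text{for a terminal $a$ of $S$},\\
E(a,e)&\geq1+\theta_{L+1}&&\text{for a terminal $a$ of another source},\\
E(\si,e)&\geq2\delta(\si)-A'\eta+\eta F_S(\pi_e)&&\text{for a sink $\si$ on the side of $S$}.
\end{align*}
The first line is \eqref{exact}. The second follows from $d(a,p_e)\geq d(a,a_S)-d(a_S,p_e)\geq1+\rho_e-O(\eta)$. The third follows from \ref{C4} for $\si$ and $a_{S'}$, since $d(p_e,a_{S'})=1+\rho_e-\eta F_S(\pi_e)$.

The first two lines give the lower bounds in \ref{C2}. The lower bounds in \ref{C1} and \ref{C3}, and the first one in \ref{C4}, hold with a margin that does not tend to zero with $\eta$. So does the second one in \ref{C4}, unless $e'$ is a leg of the source concerned. In that case the length is at least
$$1+2\delta(\si)-A'\eta+\eta\bigl(d_H(\pi_e,\pi_{e'})-F_S(\pi_{e'}-\pi_e)\bigr)\geq1+2\delta(\si)-A'\eta .$$

{\bf Step 4.} Since $H$ is taut, \eqref{length} gives $|G|\geq|G'|$. Hence $G'$ is also a shortest solution, and $|N|=|H|$. Thus every shortest solution contains a scaled weave of length $|H|$, and one shortest solution $G'$ is connected and contains $\eta H$.

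Choose $n$ points of $G'$ that include the images of all terminals, and give them the metric induced by $G'$. Every realization of this metric space is a solution of the system. So $G'$ is an optimal realization, and every optimal realization is a shortest solution.
\end{proof}

\section{The pattern of the square grid}\label{Grid}

Let $T=M^2+1$. Let $H\subseteq\R^2$ be the union of the segments from $(0,j)$ to $(T,j)$ and from $(j,0)$ to $(j,T)$, for $1\leq j\leq M^2$. The horizontal and the vertical segments form two classes, indexed by $j=M(r-1)+c$. With the two coordinate functions as $F_1$ and $F_2$, this is a pattern of size $M$.

\begin{prop}\label{grid}
The square grid is a taut pattern.
\end{prop}

\begin{proof}
Suppose that, in a weave, the $j$-th horizontal and the $i$-th vertical path meet at parameters $s$ and $t$. The inequalities \ref{W2} say that $s+t=i+j$ and $s-t=i-j$. So two paths have at most one common point, and every weave has length $\sum_\lam|\lam|=|H|$.
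\end{proof}

\begin{thm}\label{quartic}
There is a constant $c>0$ such that $cn^4\leq B^+(n)\leq n+n^4/4$ for all large $n$.
\end{thm}

\begin{proof}
The grid has $M^4$ branch points. Apply Theorem \ref{compress}(1) with $M=\lfloor n/C\rfloor$, and Lemma \ref{upper}.
\end{proof}

\begin{rem}
The crossings of the grid save no length, and a disjoint union of its lines is also a weave. So this argument gives no bound for $B^-(n)$. For that purpose we need a pattern whose lines overlap and are forced to change partners.
\end{rem}

\section{The pattern of the Laves graph}\label{Laves}

We identify $\R^6$ with the space of antisymmetric $4\times4$ matrices $x$, the coordinates being the entries $x_{ij}$ with $i<j$. In this section $i,j,k,l$ always denote the four indices in some order. The affine functions
\begin{align*}
h_1&=x_{23}+x_{34}+x_{42}, & h_2&=x_{14}+x_{43}+x_{31},\\
h_3&=x_{12}+x_{24}+x_{41}, & h_4&=x_{13}+x_{32}+x_{21}+1
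\end{align*}
have sum $1$. A change of $x_{ij}$ leaves $h_i,h_j$ fixed and changes $h_k,h_l$ by opposite amounts.

Let $\mathcal L$ be the set of points that have at most one non-integral coordinate and satisfy $h_i\geq0$ for all $i$. It is a graph whose vertices are its integral points. At a vertex one function $h_l$ is $1$ and the others are $0$, and there are three edges, in the directions $ij$, $ik$ and $jk$. An edge in direction $ij$ is a unit segment on which $h_i=h_j=0$. This is an embedding of the Laves graph, the maximal abelian cover of $K_4$ \cite{Coxeter,Sunada}.

Put $F_i=x_{ij}+x_{ik}+x_{il}$. The edges whose direction contains $i$ form disjoint two-way infinite paths, the \emph{helices} of class $i$. Indeed, $x_{ij}$ and $x_{ik}$ occur in $h_l$ with opposite signs, so that $F_i$ is monotone with unit slope along these edges. The three directions occur cyclically, and three consecutive steps add $1$ to each of $x_{ij},x_{ik},x_{il}$.

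The other three coordinates are constant on a helix, and we call them its \emph{offsets}. Any integral offsets with $h_i=0$ belong to exactly one helix, because the values of $h_j,h_k,h_l$ then prescribe just the differences of $x_{ij},x_{ik},x_{il}$. Two helices of different classes together fix five coordinates, so their intersection lies in a single edge.

Let $M$ be a multiple of $4$. Reading indices modulo $4$, put
$$\xi_i=x_{i,i+1}+M/4,\qquad H=\{x\in\mathcal L:\ \xi_i\geq\tfrac12\text{ for all }i\}.$$
The lines of $H$ are its non-empty intersections with the helices, directed so that $F_i$ increases on those of class $i$.

\begin{lem}\label{lavespattern}
$H$ is a pattern of size $M$ with four classes. The lines of each class are indexed by the $(r,c)$ with $r,c\geq1$ and $r+c<M$. They satisfy $|\lam|\geq M-r-c$ and $\sum_\lam|\lam|=2|H|$.
\end{lem}

\begin{proof}
A helix of class $i$ is determined by the constant values $(r,c)$ of $(\xi_{i+1},\xi_{i+2})$. Along it $\xi_i$ is non-decreasing and $\xi_{i-1}$ is non-increasing. One has $\sum\xi_i=M+h_1+h_3$, which equals $M+\frac12$ at the midpoint of any edge whose direction consists of two consecutive indices.

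So the point $P$ of the helix with $\xi_i=\frac12$ has $\xi_{i-1}=M-r-c$, and the point $Q$ with $\xi_{i-1}=\frac12$ has $\xi_i=M-r-c$. The helix therefore meets $H$ exactly for the stated indices, and then in the path from $P$ to $Q$. Its length is at least $2(M-r-c)-1\geq M-r-c$. The values of the $h$'s at $P$ and at $Q$ do not depend on $(r,c)$, and the $\xi$'s and $h$'s together determine a point. Hence $P$ and $Q$ are affine in $(r,c)$.

Condition \ref{P1} is clear. Condition \ref{P2} holds since a path between two lines of class $i$ uses an edge on which $F_i$ is constant. Every edge of $\mathcal L$ lies on exactly two helices, so $\sum|\lam|=2|H|$.

Finally, the helix $(r,c)$ of class $i$ has an edge in direction $i,i+1$ on which $\xi_{i-1}=1$, and for $r,c\geq1$ and $r+c<M$ the midpoint of this edge lies in $H$. So the line $(r,c)$ of class $i$ meets the line $(c,1)$ of class $i+1$. By iteration, every line is connected to the lines $(1,1)$ of all classes, and $H$ is connected.
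\end{proof}

\begin{prop}\label{laves}
The pattern $H$ is taut, and every weave of length $|H|$ has at least $\binom{M-1}3$ branch points.
\end{prop}

\begin{proof}
Let $N$ be a weave. For a line $\lam$ of class $i$ and $s\in\R$, let $\lam(s)$ be the point of its helix at which $F_i=F_i(P_\lam)+s$.

{\bf Step 1.} We determine how two paths can meet. Let $\gamma_\lam(s)=\gamma_\mu(t)$, where $\lam,\mu$ have classes $i,j$. The two functionals
$$f=x_{ij}+x_{ik}+x_{il}-x_{jk}-x_{jl}\pm x_{kl}$$
belong to $\Phi$, and they have slope $1$ along $\lam$ and slope $-1$ along $\mu$. The first and the last inequality of \ref{W2} give $s+t\geq f(P_\mu-P_\lam)$ and $s+t\leq f(P_\mu-P_\lam)$. Hence
\begin{equation}\label{pair}
s+t=f(P_\mu-P_\lam).
\end{equation}
As this holds for both signs, $\lam$ and $\mu$ agree in their common offset $x_{kl}$. Note that \eqref{pair} also holds whenever $\lam(s)=\mu(t)$ in $\mathcal L$.

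{\bf Step 2.} Call a point of $N$ \emph{triple} if it lies on at least three paths. Let $\gamma_\lam(s)=\gamma_\mu(t)=\gamma_\nu(u)$ for distinct lines. Their classes $i,j,k$ are distinct by \ref{W1}. By Step 1 their offsets agree wherever two of them prescribe the same coordinate. So the offsets define an integral point with $h_i=h_j=h_k=0$, that is, a vertex of $\mathcal L$ on all three helices. The three equations \eqref{pair} determine $s,t,u$, and hence
\begin{equation}\label{triple}
\lam(s)=\mu(t)=\nu(u)\quad\text{is a vertex of }\mathcal L .
\end{equation}
In particular there are only finitely many triple points. Consequently $|N|\geq\frac12\sum|\lam|=|H|$, and $H$ is taut.

The ends of lines are not vertices of $\mathcal L$. By \eqref{triple}, a triple point is therefore interior to all the paths through it. It is a branch point of $N$, since otherwise all nearby points would be triple as well.

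{\bf Step 3.} Now let $|N|=|H|$. Then almost every point of each path lies on another path. As the paths are closed sets, every point does. Cut $[0,|\lam|]$ at the parameters of the triple points. On the interior of each piece, the other paths cut out disjoint relatively closed sets that cover it. So the whole piece is shared with one line $\mu$.

We claim that $\lam(s)$ lies on the helix of $\mu$ for both ends $s$ of the piece. If $\gamma_\lam(s)$ is triple, this is \eqref{triple}. Otherwise $s$ is $0$ or $|\lam|$; the cases being symmetric, let $\gamma_\lam(0)=\gamma_\mu(t)$. By \eqref{pair}, no point $\gamma_\mu(t')$ with $t'>t$ lies on $\gamma_\lam$. If $t<|\mu|$, these points would lie on further paths, and $\gamma_\lam(0)$ would be triple. So $t=|\mu|$, and the second inequality of \ref{W2} gives $P_\lam=Q_\mu$. This proves the claim.

Two helices intersect within a single edge, so every piece has length at most $1$. Thus $\gamma_\lam$ contains at least $|\lam|-1$ triple points. No point lies on more than four paths, so by Lemma \ref{lavespattern} the number of triple points is at least
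$$\frac14\sum_\lam(|\lam|-1)\geq\sum_{\substack{r,c\geq1\\ r+c<M}}(M-r-c-1)=\binom{M-1}3 ,$$
as desired.
\end{proof}

\begin{thm}\label{cubic}
There is a constant $c>0$ such that, for every large $n$, there is an $n$-point metric space all of whose optimal realizations have at least $cn^3$ branch points.
\end{thm}

\begin{proof}
Apply Theorem \ref{compress}(2) and Proposition \ref{laves}, with $M$ the largest multiple of $4$ that does not exceed $n/C$.
\end{proof}

\end{document}
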